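\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\N}{\mathbb{N}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\D}{\mathfrak{D}}
\DeclareMathOperator{\fin}{fin}

\begin{document}

\title{\scshape Matroid union beyond\\ the nearly finitary matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Aigner-Horev, Carmesin and Fr\"ohlich proved that the nearly finitary matroids are closed under union, and it has been asked whether they form the largest union-closed class containing the finitary matroids. We show that they do not. We define the \emph{virtually finitary matroids}, a strictly larger minor-closed class, and prove a union theorem for them. We also give a co-finitary matroid which is not nearly finitary, although its union with every finitary matroid is a matroid.

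We then show that no union-closed class containing the finitary matroids is the largest one. Under the continuum hypothesis, this remains true among the classes closed under isomorphism and minors.
\end{abstract}

\section{Introduction}

The axioms of Bruhn, Diestel, Kriesell, Pendavingh and Wollan~\cite{axioms} give a theory of infinite matroids with duality and minors, in which circuits may be infinite. One of the basic finite theorems that does not survive in this generality is the {\sl matroid union theorem}~\cite{Oxley}. The \emph{union} $M_1\vee M_2$ of two matroids has ground set $E(M_1)\cup E(M_2)$ and independent sets
\begin{equation}\label{eq:union}
\I(M_1\vee M_2)=\{I_1\cup I_2\mid I_1\in\I(M_1),\ I_2\in\I(M_2)\}.
\end{equation}

Aigner-Horev, Carmesin and Fr\"ohlich~\cite{union} showed that this need not be a matroid, and found a class for which it is. The finite circuits of a matroid $M$ are the circuits of a finitary matroid $M^{\fin}$, and $M$ is \emph{nearly finitary} if every independent set of $M^{\fin}$ has a cofinite subset that is independent in $M$. Their main theorem~\cite[Theorem~1.2]{union} says that {\sl the nearly finitary matroids are closed under union}. Later, Tam~\cite[Theorem~3.5.1]{TamThesis} proved that the union of a matroid of finite rank with an arbitrary matroid is a matroid.

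There was evidence that the nearly finitary matroids are the exact limit. Suppose that $N$ is not nearly finitary, and that this is witnessed by an independent set of $N^{\fin}$ containing only countably many circuits of $N$. Then $M\vee N$ fails to be a matroid for some finitary $M$~\cite[Proposition~1.3]{union}. Whether the countability assumption can be removed was left open in~\cite{union}. Problem~1.3 of the list~\cite{problems} asks, accordingly, whether the nearly finitary matroids form the largest union-closed class containing all finitary matroids. The aim of this paper is to answer both questions in the negative, by proving a stronger union theorem.

\subsection{Our results}

We begin with the answer to the question of~\cite{union}.

\begin{pro}\label{pro:cofin}
There is a countable co-finitary matroid $N$ which is not nearly finitary, such that $M\vee N$ is a matroid for every finitary matroid $M$.
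\end{pro}

The idea behind our union theorem is to compare a matroid with an arbitrary finitary matroid, instead of with its finitarization. Write $A\sim B$ if the sets $A$ and $B$ have finite symmetric difference, and in that case put
\[
\delta(A,B):=|A\setminus B|-|B\setminus A|.
\]
Given matroids $F$ and $N$ on the same ground set $E$, we say that $F$ \emph{approximates} $N$ if the following hold.
\begin{itemize}
\item[(A1)] Every $I\in\I(F)$ has a cofinite subset in $\I(N)$.
\item[(A2)] For every $X\subseteq E$ there is an integer $c(X)$ such that for every $I\in\I(N|X)$ there is $J\in\I(F|X)$ with $J\sim I$ and $\delta(I,J)\le c(X)$.
\end{itemize}
Only the net loss of elements is bounded in (A2); the number of elements exchanged is not. A matroid is \emph{virtually finitary} if some finitary matroid approximates it. The following is our main result.

\begin{thm}\label{thm:main}\emph{[Virtually finitary union theorem]}\\
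The union of two virtually finitary matroids is a virtually finitary matroid.
\end{thm}

It applies to more matroids than the theorem of~\cite{union}:

\begin{pro}\label{pro:class}
The class of virtually finitary matroids is closed under minors and properly contains the class of nearly finitary matroids.
\end{pro}

For an example, call $X\subseteq\N$ independent if $|X\cap\{1,\dots,2n\}|\le n$ for all but finitely many $n$. We shall see that this defines a virtually finitary matroid. It has infinite corank and no finite circuit, so it is not nearly finitary. It is also uniform in the sense of Bowler and Geschke~\cite{BG}, who constructed uniform matroids of infinite rank and corank under additional set-theoretic assumptions. A construction in ZFC was given in~\cite{OpenAI}, where bases are already selected by lower and upper limits of modified counts of initial segments. Our example is a simpler relative of that construction.

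We deduce Theorem~\ref{thm:main} from a statement in which no matroid is assumed to be finitary.

\begin{thm}\label{thm:transfer}\emph{[Transfer theorem]}\\
Let $P$, $F$ and $N$ be matroids such that $F$ approximates $N$. If $P\vee F$ is a matroid, then $P\vee N$ is a matroid, and $P\vee F$ approximates it.
\end{thm}

\noindent
Tam's theorem is the case in which $F$ has rank zero.

Two results limit what more can be expected. First, the bound in (A2) cannot be omitted.

\begin{pro}\label{pro:bound}
There are finitary matroids $F$ and $M$ and a matroid $N$ such that every independent set of either of $F$ and $N$ has a cofinite subset that is independent in the other, but $M\vee N$ is not a matroid.
\end{pro}

Second, one would like to replace the virtually finitary matroids by the largest class that has a union theorem, and there is no such class. Call a class of matroids a \emph{union class} if it contains all finitary matroids and the union of any two of its members is a matroid in the class.

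\begin{thm}\label{thm:nolargest}\leavevmode
\begin{enumerate}[\upshape(i)]
\item There are two union classes that are not contained in a common union class. In particular, there is no largest union class.
\item Under the continuum hypothesis, the two classes can be chosen to be closed under isomorphism and minors.
\end{enumerate}
\end{thm}

The classes we use for (i) are not closed under isomorphism, and we do not know whether (ii) holds in ZFC. All other results of this paper are theorems of ZFC. The virtually finitary matroids never cause such a conflict: if $\K$ is a union class, then by Theorems~\ref{thm:main} and~\ref{thm:transfer} so is the class of all $P\vee N$ with $P\in\K$ and $N$ virtually finitary.

Finally, union theorems give intersection theorems. Two matroids $M_1$ and $M_2$ on $E$ \emph{satisfy intersection} if some common independent set has a partition $J_1\cup J_2$ with $\mathrm{cl}_{M_1}(J_1)\cup\mathrm{cl}_{M_2}(J_2)=E$. This can fail~\cite{OpenAI}, but it holds whenever $M_1\vee M_2^*$ is a matroid~\cite[Theorem~1.3]{intersection}. Hence Theorem~\ref{thm:main} extends the result of~\cite{intersection} for nearly finitary matroids as follows.

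\begin{cor}
Two matroids $M_1$ and $M_2$ on a common ground set satisfy intersection whenever $M_1$ and $M_2^*$ are virtually finitary.
\end{cor}

\section{Preliminaries}\label{sec:pre}

For matroid terminology we refer to~\cite{axioms,Oxley}. We write $\N=\{1,2,\dots\}$ and $[n]=\{1,\dots,n\}$. Note that $\delta(A,C)=\delta(A,B)+\delta(B,C)$ whenever $A\sim B\sim C$.

A \emph{set system} $M$ consists of a ground set $E(M)$ and a family $\I(M)$ of its subsets, called \emph{independent}, which contains $\emptyset$ and is closed under taking subsets. It is a \emph{matroid} if it also satisfies the following two axioms.
\begin{itemize}
\item[(I3)] If $I$ and $B$ are independent, $B$ is maximal and $I$ is not, then $I+x$ is independent for some $x\in B\setminus I$.
\item[(IM)] If $I\subseteq X\subseteq E(M)$ and $I$ is independent, then $I$ extends to a maximal independent subset of $X$.
\end{itemize}
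A set system is \emph{finitary} if every dependent set has a finite dependent subset. A finitary set system whose finite restrictions are matroids is a matroid, and minors of finitary matroids are finitary. A matroid is \emph{co-finitary} if its dual is finitary. We shall use that the elements which lie in no circuit of a matroid are its coloops, and that an element of a base is a coloop if it lies in no fundamental circuit with respect to that base.

The definitions of union and approximation make sense for set systems. Union is associative and commutative, and it commutes with restriction. Whenever convenient, we put several set systems on a common ground set by adding loops.

We use two results of~\cite{union}. The first combines Propositions~4.1 and~4.2 and Corollaries~4.6 and~4.7 of that paper, and the second is its Lemma~4.14.

\begin{thm}[\cite{union}]\label{thm:known}
Let $M_1$ and $M_2$ be arbitrary matroids, and let $\I=\I(M_1\vee M_2)$.
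\begin{enumerate}[\upshape(a)]
\item $M_1\vee M_2$ satisfies \emph{(I3)}.
\item If $I,J\in\I$, $x\in I\setminus J$ and $J+x\notin\I$, then $(I+y)-x\in\I$ for some $y\in J\setminus I$.
\item If $I,J\in\I$, $y\in J\setminus I$ and $I+y\notin\I$, then $(I+y)-x\in\I$ for some $x\in I\setminus J$.
\item If $M_1$ and $M_2$ are finitary, then $M_1\vee M_2$ is a finitary matroid.
\end{enumerate}
\end{thm}

\begin{lem}[\cite{union}]\label{lem:base}
Let $B$ be a base and $I$ an independent set of a matroid. If $B\setminus I$ is finite, then $I\sim B$ and $\delta(I,B)\le0$.
\end{lem}

Part (c) will be used in the following form.

\begin{lem}\label{lem:insert}
Let $R$ be a matroid or a union of two matroids, and let $I,J\in\I(R)$ with $I\setminus J$ finite. Then there is $J'\in\I(R)$ with $I\subseteq J'\subseteq I\cup J$, $J'\sim J$ and $\delta(J',J)\ge0$.
\end{lem}

\begin{proof}
Add the elements of $I\setminus J$ to $J$ one at a time. By Theorem~\ref{thm:known}(c), independence can be maintained by deleting at most one element outside $I$ at each step.
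\end{proof}

\section{Virtually finitary matroids}\label{sec:class}

This section contains the proof of Proposition~\ref{pro:class}. We start with a family of examples that will be used throughout the paper.

For $X\subseteq\N$ and $n\in\N$ put
\[
s_n(X):=n-|X\cap[2n]|.
\]
If $X\sim Y$, then
\begin{equation}\label{eq:shift}
s_n(X)=s_n(Y)-\delta(X,Y)\quad\text{for all sufficiently large $n$.}
\end{equation}
For $S\subseteq\N$, let $F_S$ be the set system on $\N$ in which $X$ is independent if $s_n(X)\ge0$ for all $n\in S$. It is finitary, and its finite restrictions are nested matroids, being defined by upper bounds on a chain of sets. So $F_S$ is a finitary matroid.

A \emph{tail family} is a non-empty family $\cS$ of infinite subsets of $\N$ which is closed under taking cofinite subsets. Let $U(\cS)$ be the set system on $\N$ with
\[
\I(U(\cS)):=\bigcup_{S\in\cS}\I(F_S).
\]
If $\cS$ consists of the cofinite subsets of one infinite set $S$, we write $U_S$ for $U(\cS)$. The example in the introduction is $U_\N$.

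\begin{lem}\label{lem:tail}
Let $\cS$ be a tail family. If $I$ is independent but not maximal in $U(\cS)$, then $I+x$ is independent for every $x\in\N$. In particular, $U(\cS)$ satisfies \emph{(I3)}.
\end{lem}

\begin{proof}
By \eqref{eq:shift}, the independence of $I+x$ does not depend on the choice of $x\notin I$. Axiom (I3) follows, since a maximal independent set cannot be contained in $I$.
\end{proof}

\begin{lem}\label{lem:US}
For every infinite $S\subseteq\N$, the set system $U_S$ is a matroid, and $F_S$ approximates it. Every base of $F_S$ is a base of $U_S$.
\end{lem}

\begin{proof}
To verify (IM), let $I\subseteq X\subseteq\N$ with $I\in\I(F_{S'})$, where $S'$ is cofinite in $S$. Extend $I$ to a base $B$ of $F_{S'}|X$. If $X\setminus B$ is finite, then one of the finitely many sets between $B$ and $X$ is as required. Suppose that $X\setminus B$ is infinite. For each $x\in X\setminus B$ there is $n\in S'$ with $x\le2n$ and $s_n(B)=0$. So $s_n(B)=0$ for infinitely many $n\in S$, and $B$ is maximal in $U_S$ by \eqref{eq:shift}. Thus $U_S$ is a matroid. The same argument with $X=\N$ and $S'=S$ proves the last assertion.

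If $s_n(I)\ge0$ for all $n\in S$ with $n>m$, then $I\setminus[2m]$ is independent in $F_S$. Hence
\begin{equation}\label{eq:cut}
\text{every independent set of $U_S$ has a cofinite subset in $\I(F_S)$.}
\end{equation}

Condition (A1) holds as $\I(F_S)\subseteq\I(U_S)$. For (A2), fix $X\subseteq\N$. If $X$ has a cofinite subset $X'\in\I(F_S)$, take $c(X)=|X\setminus X'|$ and $J=I\cap X'$. Otherwise we can take $c(X)=0$. Indeed, let $I\in\I(U_S|X)$ and choose $m$ as above. By \eqref{eq:cut}, the set $X\setminus I$ is infinite. Obtain $J$ from $I$ by replacing the elements of $I\cap[2m]$ with equally many elements of $X\setminus(I\cup[2m])$. Then $\delta(I,J)=0$. Moreover, $s_n(J)=n$ for $n\le m$ and $s_n(J)\ge s_n(I)$ for $n>m$, so $J\in\I(F_S)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:class}]
A nearly finitary matroid is approximated by its finitarization, with $J=I$ in (A2). The matroid $U_\N$ is virtually finitary by Lemma~\ref{lem:US}. All finite subsets of $\N$ are independent in it and no cofinite subset is, so it is not nearly finitary.

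For minors, let $F$ approximate $N$ on $E$. Clearly $F|X$ approximates $N|X$ for every $X\subseteq E$, so it is enough to show that $F/C$ approximates $N/C$ for every $C\subseteq E$.

Let $B_N$ be a base of $N|C$. By (A2) there is a base $B_F$ of $F|C$ with $B_N\setminus B_F$ finite. By (A1), some cofinite subset of $B_F$ is independent in $N$, and Lemma~\ref{lem:base} applied to this subset gives $B_F\sim B_N$.

To check (A1), let $I\in\I(F/C)$. Then $I\cup B_F$ has a cofinite subset $J\in\I(N)$. Lemma~\ref{lem:insert} gives $J'\in\I(N)$ with $B_N\subseteq J'\subseteq B_N\cup J$ and $J'\sim J$. The set $J'\setminus C$ is cofinite in $I$ and independent in $N/C$.

To check (A2), let $I\subseteq X\subseteq E\setminus C$ with $I\in\I(N/C)$. There is an $F$-independent set $J\subseteq X\cup C$ with $J\sim I\cup B_N$ and $\delta(I\cup B_N,J)\le c(X\cup C)$. By Lemma~\ref{lem:insert} we may assume that $B_F\subseteq J$, so that $J\cap C=B_F$. Then $J\setminus C$ is independent in $F/C$, and
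\[
\delta(I,J\setminus C)\le c(X\cup C)-\delta(B_N,B_F).
\]
The right-hand side does not depend on $I$.
\end{proof}

\section{Union}\label{sec:union}

We now prove Theorems~\ref{thm:main} and~\ref{thm:transfer}. The proof has two parts: approximation is preserved by union, and it implies (IM).

\begin{pro}\label{pro:approx}
Let $P$, $F$ and $N$ be matroids such that $F$ approximates $N$ and $P\vee F$ is a matroid. Then $P\vee F$ approximates the set system $P\vee N$.
\end{pro}

\begin{pro}\label{pro:IM}
If a union of two matroids is approximated by a matroid, then it satisfies \emph{(IM)}.
\end{pro}

Let us first derive the two theorems.

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
Combine Propositions~\ref{pro:approx} and~\ref{pro:IM} with Theorem~\ref{thm:known}(a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $N_1$ and $N_2$ be approximated by finitary matroids $F_1$ and $F_2$. By Theorem~\ref{thm:known}(d), $F_1\vee F_2$ is a finitary matroid. By Theorem~\ref{thm:transfer}, $F_1\vee N_2$ is a matroid approximated by $F_1\vee F_2$. By the same theorem, $N_1\vee N_2$ is a matroid approximated by $F_1\vee N_2$. Approximation is transitive, since the bounds in (A2) add up. So $F_1\vee F_2$ approximates $N_1\vee N_2$.
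\end{proof}

A matroid $N$ is nearly finitary precisely when it is approximated by a finitary matroid $F$ with $\I(N)\subseteq\I(F)$. This inclusion is preserved by union, so the proof also returns the full statement of~\cite[Theorem~1.2]{union}.

\subsection{Overlaps and the verification of (A2)}

The difficulty in Proposition~\ref{pro:approx} is as follows. When (A2) replaces the $N$-part of an independent set, the new elements may already belong to its $P$-part, in which case they do not make up for the deleted ones. The next lemma recovers this loss in full, provided that there are no coloops.

\begin{lem}\label{lem:overlap}
Let $P$ and $F$ be matroids on $Z$ such that $Q=P\vee F$ is a matroid without coloops. Let $I_P\in\I(P)$ and $I_F\in\I(F)$ have finite intersection $D$. Then $I_P\cup I_F$ can be extended by $|D|$ further elements to an independent set of $Q$.
\end{lem}

\begin{proof}
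Obtain a matroid $F'$ from $F$ by adding, for each $x\in D$, a new element $x'$ parallel to $x$. Put $D'=\{x'\mid x\in D\}$ and $Q'=P\vee F'$. Then $Q'|Z=Q$, and the set
\[
K:=I_P\cup I_F\cup D'=I_P\cup\big((I_F\setminus D)\cup D'\big)
\]
is independent in $Q'$.

Let $x\in D$. As $x$ is not a coloop, $Q$ has a base $B_x$ avoiding $x$. The set $B_x+x'$ is dependent in $Q'$, for otherwise replacing $x'$ by $x$ in its $F'$-part would show that $B_x+x\in\I(Q)$. By Theorem~\ref{thm:known}(b), in any independent set of $Q'$ containing $x'$ we can therefore replace $x'$ by an element of $B_x\subseteq Z$ that is not yet in the set. Starting from $K$, do this for each element of $D'$ in turn.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:approx}]
Assume that the three matroids have a common ground set $E$, and put $Q=P\vee F$. Condition (A1) follows by applying (A1) to the $F$-part of an independent set of $Q$.

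For (A2), fix $X\subseteq E$. Let $C$ be the set of coloops of $Q|X$ and put $Z=X\setminus C$. Then $Q|Z=(P|Z)\vee(F|Z)$ has no coloops. We show that the bound $c(Z)$ for $F$ and $N$ serves as the bound for $X$.

Let $I\subseteq X$ be independent in $P\vee N$, and partition $I\cap Z$ into $I_P\in\I(P)$ and $I_N\in\I(N)$. Choose $I_F\in\I(F|Z)$ with $I_F\sim I_N$ and $\delta(I_N,I_F)\le c(Z)$. The set $D=I_P\cap I_F$ lies in $I_F\setminus I_N$ and so is finite. We have
\[
\delta(I\cap Z,\,I_P\cup I_F)=\delta(I_N,\,I_F\setminus D)\le c(Z)+|D|.
\]
By Lemma~\ref{lem:overlap} we can add $|D|$ elements to $I_P\cup I_F$ to obtain a set $J_0\in\I(Q|Z)$, and then $\delta(I\cap Z,J_0)\le c(Z)$. Since $C$ consists of coloops, $J=J_0\cup(I\cap C)$ is independent in $Q|X$. It satisfies $J\sim I$ and $\delta(I,J)\le c(Z)$.
\end{proof}

\subsection{The verification of (IM)}

The argument follows the pattern of~\cite[Lemma~4.15]{union}, with the approximating matroid in place of the finitarization.

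\begin{proof}[Proof of Proposition~\ref{pro:IM}]
Let $R$ be a union of two matroids, let $Q$ be a matroid approximating it, and let $I\subseteq X\subseteq E(R)$ with $I\in\I(R)$. By (A2) there is a base $B$ of $Q|X$ with $I\setminus B$ finite. By (A1), some cofinite subset of $B$ is independent in $R$. Lemma~\ref{lem:insert} then gives $J\in\I(R)$ with $I\subseteq J\subseteq X$ and $J\sim B$.

Consider any $J'\in\I(R)$ with $J\subseteq J'\subseteq X$. Choose $K\in\I(Q|X)$ with $K\sim J'$ and $\delta(J',K)\le c(X)$. As $B\setminus K$ is finite, Lemma~\ref{lem:base} gives $K\sim B$ and $\delta(K,B)\le0$. So $J'\sim J$, and
\[
|J'\setminus J|=\delta(J',K)+\delta(K,B)+\delta(B,J)\le c(X)+\delta(B,J).
\]
Hence there is a choice of $J'$ with $|J'\setminus J|$ maximum, and this is a maximal independent subset of $X$ containing $I$.
\end{proof}

\subsection{The necessity of the bound}

To prove Proposition~\ref{pro:bound}, we shift some of the $\sim$-classes of bases of $U_\N$ by larger and larger amounts. Shifts in the opposite direction were used by Por to construct a nearly finitary matroid that is not $k$-nearly finitary for any $k$; see~\cite{Tam}.

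\begin{proof}[Proof of Proposition~\ref{pro:bound}]
Put $\sigma(X)=\liminf_n s_n(X)$, so that $X$ is independent in $U_\N$ if $\sigma(X)\ge0$, and the bases of $U_\N$ are the sets with $\sigma(X)=0$. Choose sets $T_1,T_2,\dots$, no two equivalent under $\sim$, each consisting of all multiples of $4$ and one element from every pair $\{4j-3,4j-2\}$. Then $s_n(T_k)=0$ for all $n$ and $k$. Put $\tau(X)=\sigma(X)+k$ if $X\sim T_k$, and $\tau(X)=\sigma(X)$ if there is no such $k$. Let $\I(N)=\{X\subseteq\N\mid\tau(X)\ge0\}$.

We have $\tau(\emptyset)=\infty$, and $\tau(X)=\tau(Y)-\delta(X,Y)$ for $X\sim Y$. If $X\subseteq Y$, $Y\setminus X$ is infinite and $\tau(Y)>-\infty$, then $\tau(X)=\infty$. So $N$ is a set system, and it satisfies (I3) as in Lemma~\ref{lem:tail}. For (IM), let $I\subseteq X$ with $\tau(I)\ge0>\tau(X)$. It suffices to find a set between $I$ and $X$ on which $\tau$ is $0$. If $\tau(I)$ is finite, add $\tau(I)$ elements of $X$ to $I$; there are enough of them since $\tau(X)<0$. Otherwise $\sigma(I)=\infty$ and $\sigma(X)<0$. By Lemmas~\ref{lem:tail} and~\ref{lem:US} there is then a base $B$ of $U_\N$ between $I$ and $X$. As $0\le\tau(B)<\infty$, the first case applies to $B$. So $N$ is a matroid.

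Let $F=F_\N$. Then $\I(F)\subseteq\I(N)$. Every independent set of $N$ has a cofinite subset in $\I(U_\N)$, and hence by \eqref{eq:cut} one in $\I(F)$.

Let $M$ be the direct sum of the rank-one uniform matroids on the pairs $\{4j-3,4j-2\}$. Put $I=\{e\in\N\mid e\not\equiv3\bmod4\}$ and let $A\subseteq\N\setminus I$. If $|A|\le k$, then $I\cup A=(I\setminus T_k)\cup(T_k\cup A)$ is independent in $M\vee N$. If $A$ is infinite, then for every $J\in\I(M)$ we have
\[
s_n\big((I\cup A)\setminus J\big)\le-|A\cap[2n]|\longrightarrow-\infty,
\]
so $I\cup A$ is dependent in $M\vee N$. Thus (IM) fails for $I$ and $X=\N$.
\end{proof}

\section{Union with a co-finitary matroid}\label{sec:cofin}

Here we prove Proposition~\ref{pro:cofin}, with $N=F_\N^*$. By the transfer theorem it is enough to treat a matroid approximating $F_\N^*$, and the following one is convenient.

\begin{lem}\label{lem:dual}
We have $U_\N^*=U(\cS_\infty)$, where $\cS_\infty$ is the family of all infinite subsets of $\N$. This matroid approximates $F_\N^*$.
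\end{lem}

\begin{proof}
By Lemma~\ref{lem:tail}, every dependent set of $U_\N$ is spanning. So $Y$ is spanning in $U_\N$ if and only if $\liminf_n s_n(Y)\le0$. Since $s_n(\N\setminus X)=-s_n(X)$, a set $X$ is independent in $U_\N^*$ if and only if $s_n(X)\ge0$ for infinitely many $n$.

Every base of $F_\N$ is a base of $U_\N$, so $\I(F_\N^*)\subseteq\I(U_\N^*)$, which gives (A2). For (A1), let $X$ be disjoint from a base $B$ of $U_\N$. By \eqref{eq:cut} there is a base $B'$ of $F_\N$ with $B\setminus B'$ finite, and $B'\sim B$ by Lemma~\ref{lem:base}. So $X\setminus B'$ is cofinite in $X$ and independent in $F_\N^*$.
\end{proof}

The next reduction will be needed again in Section~\ref{sec:largest}.

\begin{lem}\label{lem:reduce}
Let $M$ be a finitary matroid and $N$ a countable matroid, and let $I\subseteq X\subseteq E(M\vee N)$ with $I\in\I(M\vee N)$. There is a countable set $Y\subseteq X$ with $Y\setminus E(N)\in\I(M)$ such that, if $M\vee N$ satisfies \emph{(IM)} for $I\cap Y$ and $Y$, then it does so for $I$ and $X$.
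\end{lem}

\begin{proof}
Assume that $E(N)\subseteq E(M)$ and put $L=X\setminus E(N)$. On $L$, the set systems $M$ and $M\vee N$ agree. Extend $I\cap L$ to a base $B$ of $M|L$, put $X'=B\cup(X\cap E(N))$, and extend $B$ to a base $B'$ of $M|X'$. Let $Y$ be the union of $X\cap E(N)$ and the fundamental circuits of $M|X'$ with respect to $B'$. There are countably many such circuits, all finite, so $Y$ is countable. Also $Y\setminus E(N)\subseteq B$.

The set $C=X'\setminus Y$ consists of coloops of $M|X'$. Hence a subset of $X'$ is independent in $M\vee N$ if and only if its intersection with $Y$ is. So if $J_0\supseteq I\cap Y$ is a maximal independent subset of $Y$, then $J=J_0\cup C\supseteq I$ is a maximal independent subset of $X'$.

Suppose that $J+x$ is independent for some $x\in X\setminus X'=L\setminus B$. Since $B+x$ is dependent, Theorem~\ref{thm:known}(b) gives $y\in B\setminus J$ such that $J+y$ is independent. This contradicts the maximality of $J$ in $X'$. So $J$ is maximal in $X$.
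\end{proof}

\begin{pro}\label{pro:dualunion}
$M\vee U_\N^*$ is a matroid for every virtually finitary matroid $M$.
\end{pro}

\begin{proof}
By Theorem~\ref{thm:transfer} we may assume that $M$ is finitary, and by adding loops that $\N\subseteq E(M)$. We have to verify (IM) for an independent set $I$ and a set $X\supseteq I$. By Lemma~\ref{lem:reduce} we may assume that $L=X\setminus\N$ is independent in $M$. Circuits in this proof are circuits of $M$.

For $J\subseteq X$ put $J_n=J\cap(L\cup[2n])$, and let $\nu_n(J)\le2n$ be the corank of $M|J_n$. Deleting an element from $J$ lowers $\nu_n(J)$ by one if the element lies in a circuit in $J_n$, and leaves it unchanged otherwise. The union $W_n$ of all circuits in $X_n$ is the union of at most $2n$ fundamental circuits, and so is finite. The number $\nu_n(J)$ depends only on $J\cap W_n$.

We claim that
\begin{equation}\label{eq:nullity}
J\in\I(M\vee U_\N^*)\iff\nu_n(J)\le n\text{ for infinitely many $n$.}
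\end{equation}
If $D\subseteq\N$ and $J\setminus D\in\I(M)$, then $\nu_n(J)\le|D\cap[2n]|$. With Lemma~\ref{lem:dual}, this gives the forward implication. Conversely, choose bases $B_n$ of $M|J_n$ with $J\cap L\subseteq B_1\subseteq B_2\subseteq\cdots$. Their union $B$ is independent in $M$, since $M$ is finitary. The set $D=J\setminus B\subseteq\N$ satisfies $|D\cap[2n]|=\nu_n(J)$ for every $n$, and \eqref{eq:nullity} follows.

We may assume that $X$ is dependent in $M\vee U_\N^*$. Then there is $m$ such that $\nu_n(X)\ge n$ for all $n\ge m$. Each $\nu_n$ depends on only finitely many elements, so Zorn's lemma gives a minimal set $J$ with $I\subseteq J\subseteq X$ and $\nu_n(J)\ge n$ for all $n\ge m$. By minimality, for every $x\in J\setminus I$ there is $n$ with $x\in W_n$ and $\nu_n(J)=n$. If $J\setminus I$ is infinite, then infinitely many $n$ occur in this way, so $J$ is independent by \eqref{eq:nullity}; in this case put $K=J$. If $J\setminus I$ is finite, put $K=I$. In both cases $K$ is independent, $I\subseteq K\subseteq X$, and there is an integer $c$ with
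\[
\nu_n(K)\ge n-c\quad\text{for all $n\ge m$.}
\]

Obtain $K'$ from $K$ by adding a base of $(M|X)/K$. Every circuit in $K'$ lies in $K$, so $\nu_n(K')=\nu_n(K)$ for all $n$, and $K'$ is independent by \eqref{eq:nullity}. Moreover, every $x\in X\setminus K'$ lies in a finite circuit in $K'+x$. So for every finite $T\subseteq X\setminus K'$ and all sufficiently large $n$,
\[
\nu_n(K'\cup T)=\nu_n(K')+|T|\ge n-c+|T|.
\]
By \eqref{eq:nullity}, an independent extension of $K'$ in $X$ has at most $c$ additional elements. Hence there is a maximal one.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:cofin}]
Let $N=F_\N^*$. By Proposition~\ref{pro:dualunion}, Lemma~\ref{lem:dual} and Theorem~\ref{thm:transfer}, $M\vee N$ is a matroid for every finitary, and indeed every virtually finitary, matroid $M$.

For each $m$, the numbers $2m+1,\dots,4m$ together with all even numbers greater than $4m$ form a base of $F_\N$ avoiding $[2m]$. So every finite set is independent in $N$. No cofinite set is, because the bases of $F_\N$ are infinite. Hence $N$ is not nearly finitary.
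\end{proof}

\section{There is no largest union class}\label{sec:largest}

It remains to prove Theorem~\ref{thm:nolargest}. Both parts rest on the same obstruction, which we describe first.

\subsection{Incompatible matroids}

Let $g\colon\N\to\N$. Two subsets of $\N$ are \emph{$g$-separated} if they are disjoint and $n\ge g(m)$ whenever $m$ lies in one of them, $n$ lies in the other, and $m<n$. Tail families $\cS_1$ and $\cS_2$ are \emph{separable} if for every $g$ and all $S_1\in\cS_1$ and $S_2\in\cS_2$ there are $g$-separated sets $S_1'\subseteq S_1$ and $S_2'\subseteq S_2$ with $S_j'\in\cS_j$.

As in~\cite[Claim~3.2]{union}, we detect the failure of (IM) by means of a direct sum of rank-one matroids. Let $M_0$ be the direct sum of the rank-one uniform matroids on the triples $\{n\}\times\{0,1,2\}$, for $n\in\N$.

\begin{lem}\label{lem:conflict}
Let $\cS_1$ and $\cS_2$ be separable tail families, and let $N_j$ be the natural copy of $U(\cS_j)$ on $\N\times\{j\}$. Then $M_0\vee N_1\vee N_2$ violates \emph{(IM)}.
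\end{lem}

\begin{proof}
Call $Z\subseteq\N$ \emph{large} if $E(M_0)\setminus(Z\times\{0\})$ is independent in the union. The elements $(n,0)$ with $n\notin Z$ must lie in the $M_0$-part of this set, so that part can contain $(n,1)$ or $(n,2)$ only if $n\in Z$, and it never contains both. Hence $Z$ is large if and only if it has disjoint subsets $Z_1$ and $Z_2$ with $\N\setminus Z_j\in\I(U(\cS_j))$. The last condition says that, for some $S_j\in\cS_j$,
\begin{equation}\label{eq:large}
|Z_j\cap[2n]|\ge n\quad\text{for all $n\in S_j$.}
\end{equation}
The odd and the even numbers show that $\N$ is large, and every large set is infinite. We prove that $Z-z$ is large whenever $Z$ is large and $z\in Z$. Then there is no minimal large set, and so (IM) fails for $I=\N\times\{1,2\}$ and $X=E(M_0)$.

Let $Z_j$ and $S_j$ be as in \eqref{eq:large}. Choose $g$ such that both $Z_1$ and $Z_2$ have at least $2m+1$ elements in $[2g(m)]$, for every $m$. By separability we may assume that $S_1$ and $S_2$ are $g$-separated. Partition $Z-z$ into $Z_1'$ and $Z_2'$ by putting $e$ into $Z_j'$ if the least $n\in S_1\cup S_2$ with $e\le2n$ belongs to $S_j$.

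Let $n\in S_j$ with $n>\min S_{3-j}$, and let $m$ be the largest element of $S_{3-j}$ below $n$. Every $e\in Z-z$ with $2m<e\le2n$ lies in $Z_j'$. As $n\ge g(m)$, we get
\[
|Z_j'\cap[2n]|\ge|Z_j\cap[2n]|+|Z_{3-j}\cap[2n]|-1-2m\ge n.
\]
Thus $Z_j'$ satisfies \eqref{eq:large} for a cofinite subset of $S_j$, and $Z-z$ is large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nolargest}\/\textup{(i)}]
Take $\cS_1=\cS_2=\cS_\infty$. These families are separable: choose rapidly increasing elements alternately from $S_1$ and from $S_2$. By Lemma~\ref{lem:dual}, the set systems $N_1$ and $N_2$ of Lemma~\ref{lem:conflict} are copies of $U_\N^*$.

Let $\K_j$ consist of all $M$ and all $M\vee N_j$, where $M$ is virtually finitary. These are matroids by Proposition~\ref{pro:dualunion}. The odd numbers and the even numbers are both independent in $U_\N^*$, so $N_j\vee N_j$ is free and hence finitary. By Theorem~\ref{thm:main}, $\K_j$ is therefore a union class. We have $M_0\vee N_1\in\K_1$ and $N_2\in\K_2$, and by Lemma~\ref{lem:conflict} the union of these two matroids is not a matroid.
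\end{proof}

\subsection{Classes closed under isomorphism}

The proof above shows that $U_\N^*$ conflicts with a copy of itself. For (ii) we need two matroids that conflict with each other but not with their own copies. We obtain each of them as an increasing union of $\omega_1$ matroids of the form $U_S$, dealing with one instance of (IM) at a time, in the spirit of the recursion in~\cite{BG}.

A \emph{task} $t$ consists of a finitary matroid $M$ on $\N$, finitely many injections $\varphi_1,\dots,\varphi_k\colon\N\to\N$, and sets $I_t\subseteq X_t\subseteq\N$. There are $2^{\aleph_0}$ tasks. For a set system $N$ on $\N$ put
\[
t[N]:=M\vee\varphi_1(N)\vee\dots\vee\varphi_k(N),
\]
where $\varphi_i(N)$ is the copy of $N$ on the image of $\varphi_i$. By Theorem~\ref{thm:main} and Lemma~\ref{lem:US}, $t[U_S]$ is a matroid for every infinite $S$.

Write $S\subseteq^*T$ if $S\setminus T$ is finite. For infinite sets this implies $\I(U_T)\subseteq\I(U_S)$. So shrinking $S$ may make dependent sets independent, and we need a way to prevent this. A \emph{demand} is a family $\W$ of finite subsets of $\N$, and a set $S$ \emph{meets} $\W$ if every cofinite subset of $S$ includes a member of $\W$. If $S$ meets $\W$ and $S\subseteq^*T$, then $T$ meets $\W$.

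\begin{lem}\label{lem:demand}
For every task $t$ and every $Y\subseteq\N$ there is a demand $\W(t,Y)$ such that an infinite set $S$ meets $\W(t,Y)$ if and only if $Y$ is dependent in $t[U_S]$.
\end{lem}

\begin{proof}
Let $\W(t,Y)$ consist of the finite sets $w$ for which $Y$ is dependent in $t[F_w]$. The cofinite subsets of $S$ are closed under finite intersections, so $Y$ is dependent in $t[U_S]$ if and only if it is dependent in $t[F_{S'}]$ for every cofinite $S'\subseteq S$. It remains to show that $Y$ is dependent in $t[F_{S'}]$ if and only if $S'$ includes a member of $\W(t,Y)$.

If $w\subseteq S'$, then $\I(F_{S'})\subseteq\I(F_w)$, which gives one direction. For the other, let $Y$ be dependent in $t[F_{S'}]$. By Theorem~\ref{thm:known}(d), it has a finite dependent subset $Y_0$. The set $Y_1=\bigcup_i\varphi_i^{-1}(Y_0)$ is finite, and the dependence in $F_{S'}$ of a subset of $Y_1$ is witnessed by a single element of $S'$. So there is a finite $w\subseteq S'$ with $F_w|Y_1=F_{S'}|Y_1$. Then $Y_0$ is dependent in $t[F_w]$, and $w\in\W(t,Y)$.
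\end{proof}

\begin{lem}\label{lem:fusion}
For $j=1,2$, let $\T_j$ be a non-empty countable family of infinite subsets of $\N$, any two of which are comparable under $\subseteq^*$. Let $\D_j$ be a countable set of demands, each met by all members of $\T_j$. Then for every $g\colon\N\to\N$ there are $g$-separated infinite sets $S_1$ and $S_2$ such that $S_j$ meets every demand in $\D_j$, and $S_j\subseteq^*T$ for every $T\in\T_j$.
\end{lem}

\begin{proof}
Add to each $\D_j$ the demand consisting of all singletons, which is met exactly by the infinite sets. Write $\T_j=\{T_j^1,T_j^2,\dots\}$, allowing repetitions. Let $(j_r,\W_r)_{r\in\N}$ list every pair $(j,\W)$ with $\W\in\D_j$ infinitely often.

We choose sets $w_r\in\W_r$ recursively. The set $T_{j_r}^1\cap\dots\cap T_{j_r}^r$ is cofinite in some member of $\T_{j_r}$, so it meets $\W_r$. Choose $w_r\in\W_r$ inside it such that all elements of $w_r$ exceed $r$, and exceed $m$ and $g(m)$ for every $m\in w_1\cup\dots\cup w_{r-1}$. The sets $S_j=\bigcup\{w_r\mid j_r=j\}$ are as required.
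\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nolargest}\/\textup{(ii)}]
By the continuum hypothesis there is a sequence $(t_\alpha,g_\alpha)_{\alpha<\omega_1}$ in which every task and every function $\N\to\N$ occurs uncountably often. For $j=1,2$ and $\alpha<\omega_1$ we choose an infinite set $S_j^\alpha$ and a countable set $\D_j^\alpha$ of demands such that
\begin{enumerate}[(R1)]
\item $S_j^\alpha\subseteq^*S_j^\beta$ for all $\beta<\alpha$;
\item $S_j^\alpha$ meets every demand in $\D_j^\beta$, for all $\beta\le\alpha$; and
\item $S_1^\alpha$ and $S_2^\alpha$ are $g_\alpha$-separated.
\end{enumerate}

At stage $\alpha$, put $\T_j=\{\N\}\cup\{S_j^\beta\mid\beta<\alpha\}$ and $\D_j=\bigcup_{\beta<\alpha}\D_j^\beta$. By (R1) and (R2), these satisfy the hypotheses of Lemma~\ref{lem:fusion}. Apply it with $g=g_\alpha$ to obtain $S_1^\alpha$ and $S_2^\alpha$. Now let $t=t_\alpha$. If $I_t$ is dependent in the matroid $t[U_{S_j^\alpha}]$, put $\D_j^\alpha=\emptyset$. Otherwise extend $I_t$, in this matroid, to a maximal independent subset $J_j^\alpha$ of $X_t$, and put
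\[
\D_j^\alpha=\{\W(t,J_j^\alpha+x)\mid x\in X_t\setminus J_j^\alpha\}.
\]
By Lemma~\ref{lem:demand}, $S_j^\alpha$ meets these demands. This completes the recursion.

Let $\cS_j=\{S\subseteq\N\mid S_j^\alpha\subseteq^*S\text{ for some }\alpha\}$ and $V_j=U(\cS_j)$. The tail families $\cS_1$ and $\cS_2$ are separable: given $g$, $S_1$ and $S_2$, take $S_j'=S_j\cap S_j^\alpha$ for a sufficiently large $\alpha$ with $g_\alpha=g$. By (R1), $\I(V_j)$ is the increasing union of the families $\I(U_{S_j^\alpha})$. So for every task $t$ we have an increasing union
\begin{equation}\label{eq:tower}
\I(t[V_j])=\bigcup_{\alpha<\omega_1}\I(t[U_{S_j^\alpha}]).
\end{equation}

Suppose that $I_t$ is independent in $t[V_j]$. Choose $\alpha$ with $t_\alpha=t$ so large that $I_t$ is independent in $t[U_{S_j^\alpha}]$. By (R2) and Lemma~\ref{lem:demand}, for every $x\in X_t\setminus J_j^\alpha$ the set $J_j^\alpha+x$ is dependent in $t[U_{S_j^\gamma}]$ for all $\gamma\ge\alpha$. By \eqref{eq:tower}, $J_j^\alpha$ is therefore a maximal independent subset of $X_t$ in $t[V_j]$. Since every countably infinite ground set can be identified with $\N$, we have shown that (IM) holds for every union of a countable finitary matroid with finitely many copies of $V_j$.

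In particular, $V_j$ is a matroid, by Lemma~\ref{lem:tail}. By induction and Theorem~\ref{thm:known}(a), so is every union $N$ of finitely many copies of $V_j$. By Lemma~\ref{lem:reduce} and Theorem~\ref{thm:known}(a), $M\vee N$ is then a matroid for every finitary $M$, and by Theorem~\ref{thm:transfer} for every virtually finitary $M$. Let $\K_j$ be the class of all unions of a virtually finitary matroid with finitely many (possibly no) copies of $V_j$. By Theorem~\ref{thm:main} it is a union class, and it is closed under isomorphism. By Lemma~\ref{lem:conflict}, no union class contains both $\K_1$ and $\K_2$.

Finally, the minors of the members of $\K_j$ again form a union class. To see this, write two such minors as $M_1/C_1\setminus D_1$ and $M_2/C_2\setminus D_2$, with $M_i\in\K_j$ and $C_i\in\I(M_i)$. Rename the elements of $C_i\cup D_i$ so that they lie outside $E(M_{3-i})$. By \eqref{eq:union}, the union of the two minors is $(M_1\vee M_2)/(C_1\cup C_2)\setminus(D_1\cup D_2)$, which is a minor of a member of $\K_j$.
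\end{proof}

\begin{thebibliography}{9}

\bibitem{union}
E.~Aigner-Horev, J.~Carmesin and J.-O.~Fr\"ohlich.
\newblock Infinite matroid union.
\newblock arXiv:1111.0602, version of 9 July 2012.

\bibitem{intersection}
E.~Aigner-Horev, J.~Carmesin and J.-O.~Fr\"ohlich.
\newblock On the intersection of infinite matroids.
\newblock arXiv:1111.0606, version of 9 July 2012.

\bibitem{BG}
N.~Bowler and S.~Geschke.
\newblock Self-dual uniform matroids on infinite sets.
\newblock {\em Proc. Amer. Math. Soc.}, 144:459--471, 2016.

\bibitem{axioms}
H.~Bruhn, R.~Diestel, M.~Kriesell, R.~Pendavingh and P.~Wollan.
\newblock Axioms for infinite matroids.
\newblock {\em Adv. Math.}, 239:18--46, 2013.

\bibitem{problems}
Open problems about infinite matroids -- day I.
\newblock Problem list, University of Hamburg.
\newblock \url{https://www.math.uni-hamburg.de/home/bowler/OP1.pdf}.

\bibitem{OpenAI}
OpenAI.
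\newblock A counterexample to the infinite matroid packing/covering conjecture.
\newblock Preprint, 24 September 2026. \url{https://github.com/openai/math}.

\bibitem{Oxley}
J.~Oxley.
\newblock {\em Matroid Theory}.
\newblock Second edition, Oxford University Press, 2011.

\bibitem{TamThesis}
P.~Tam.
\newblock Nearly finitary matroids.
\newblock arXiv:1906.04871, 2019.

\bibitem{Tam}
P.~Tam.
\newblock A nearly finitary matroid that is not $k$-nearly finitary.
\newblock {\em Electron. J. Combin.}, 31(1):P1.32, 2024.

\end{thebibliography}

\end{document}
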